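\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{claim}[lem]{Claim}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\NN}{\mathbf N}
\newcommand{\UU}{\mathbf U}
\newcommand{\hp}{{\widehat p}}
\newcommand{\ov}{\overline}
\newcommand{\ti}{\widetilde}

\title[Parafree graphs of groups]{Parafree graphs of groups with edge groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaikin-Zapirain and Morales characterized the parafree fundamental groups of finite graphs of groups with cyclic edge groups. We extend their theorem to all finitely generated edge groups that inherit their pro-$p$ topology from the vertex groups. This covers all two-generated edge groups and all compressed subgroups of free groups. Exactly one new obstruction appears, a higher rank form of the non-uniqueness of roots. We also show that, for unrestricted edge groups, the natural version of the criterion is false.
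\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group $G$ is \textit{parafree} if it is residually nilpotent and there is a free group $F$ with $G/\gamma_n(G)\cong F/\gamma_n(F)$ for every $n$. The notion and the first non-free examples are due to Baumslag \cite{Ba67}. Recently, Tursunbaev and Ignatev \cite{TI26} proved his Strong Parafree Conjecture. When one has to recognize a given group as parafree, the nilpotent quotients can usually be read off from homology, and the real problem is residual nilpotence.

For cyclic amalgams of free groups, this problem was solved by Baumslag \cite{Ba68} and Azarov \cite{Az98}. Jaikin-Zapirain and Morales \cite[Corollary 1.4]{JM21} solved it for all finite graphs of finitely generated groups with cyclic edge groups. Our aim is to allow edge groups of any rank. Earlier criteria for residual $p$-finiteness with non-cyclic edge groups, such as those of \cite{LMW26} and \cite[Lemma 2.1]{TI26}, ask the edge groups to behave like retracts. Here an edge group may be a proper dense subgroup of both of its vertex groups.

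Let $p$ be a prime and let $G_\hp$ denote the pro-$p$ completion of $G$. A finitely generated group $G$ is \textit{$p$-parafree} if it is residually-$p$ and $G_\hp$ is a free pro-$p$ group. A group is parafree exactly when it is $p$-parafree for all $p$ \cite[Proposition 2.1]{JM21}. We put $d_p(G)=\dim_{\mathbb F_p}G/[G,G]G^p$. A subgroup $A\le G$ is \textit{$p$-dense} if $G=A[G,G]G^p$, and \textit{$p$-embedded} if $A_\hp\to G_\hp$ is injective. A subgroup of the fundamental group of a graph of groups is \textit{elliptic} if it is conjugate into a vertex group.

\begin{teo}\label{main}
Let $(\G,\Gamma)$ be a finite graph of finitely generated groups with fundamental group $W$, and let $p$ be a prime. Assume that every edge group is $p$-embedded in the vertex groups at both of its ends. Then $W$ is parafree if and only if it satisfies the five conditions below.
\begin{enumerate}
\item Every vertex group is $p$-parafree.
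\item The group $W_{\ab}$ is free abelian of rank
\[\sum_{v\in V(\Gamma)}d_p(\G(v))-\sum_{e\in E(\Gamma)}d_p(\G(e))+1-\chi(\Gamma).\]
\item Every non-trivial element of $W$ has cyclic centralizer.
\item For every edge $e$, the image of $\G(e)$ in some finite $p$-quotient of $W$ requires $d_p(\G(e))$ generators.
\item Let $B\le W$ be finitely generated and elliptic, and let $\alpha\colon B\to W$ be a monomorphism with elliptic image. If $\alpha$ is the identity on a $p$-dense subgroup of $B$, then $\alpha$ is the identity on $B$.
\end{enumerate}
\end{teo}

The edge groups need not be free. The first four conditions correspond to those of \cite[Corollary 1.4]{JM21}. The fifth is new. If one regards a group $B$ as a root of its $p$-dense subgroup $A$, then (5) forbids adjoining the same root twice, as happens in the double $B*_AB$.

In the following cases the assumption on the edge groups can be omitted. Recall that a finitely generated subgroup of a free group is \textit{compressed} if it lies in no subgroup of smaller rank.

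\begin{cor}\label{twogen}
Let $W$ be the fundamental group of a finite graph of finitely generated groups. Assume either that every edge group is generated by at most two elements, or that the vertex groups are free and the edge groups are compressed in them. Then $W$ is parafree if and only if the vertex groups are parafree and conditions \textup{(2)--(5)} hold for one (equivalently, every) prime $p$. If the edge groups are cyclic, condition \textup{(5)} can be omitted.
\end{cor}

The last sentence recovers \cite[Corollary 1.4]{JM21}. In higher rank, (5) does not follow from the other conditions. In the next family it is the only obstruction.

\begin{cor}\label{endo}
Let $F$ be a free group of finite rank and let $\alpha_1,\dots,\alpha_m$ be endomorphisms of $F$ that induce automorphisms of $F_{\ab}$. Regard $\alpha_i$ as a map from $F$ to a copy $U_i$ of $F$. Then
\[W=\langle U_1,\dots,U_m\mid \alpha_1(x)=\dots=\alpha_m(x)\ \ (x\in F)\rangle\]
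is parafree if and only if the $\alpha_i$ are pairwise coprime, in the following sense: if $i\ne j$, $\alpha_i=\beta_i\circ\gamma$ and $\alpha_j=\beta_j\circ\gamma$ for endomorphisms $\beta_i,\beta_j,\gamma$ of $F$, then $\gamma$ is an automorphism.
\end{cor}

One would like a criterion with no assumption on the edge groups. Condition (4) is then no longer necessary: consider the free group $F*_A(A*\Z)$, where $A$ is a normal subgroup of prime index $q\ne p$ in a free group $F$ of rank two. The natural substitute for (4) is that the vertex groups embed in $W/\gamma_\omega(W)$, where $\gamma_\omega(W)=\bigcap_n\gamma_n(W)$. This does not suffice, even in a much stronger form. We write $W_x$ for the stabilizer of a vertex or edge $x$ of the Bass--Serre tree.

\begin{teo}\label{sharp}
There is a finite graph of finitely generated free groups whose fundamental group $W$ is not residually nilpotent, although
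\begin{enumerate}
\item[(a)] conditions \textup{(1), (2), (3)} and \textup{(5)} hold for every prime $p$;
\item[(b)] the group $W/\gamma_\omega(W)$ is free; and
\item[(c)] the map $W\to W/\gamma_\omega(W)$ is injective on every vertex stabilizer, and even on $W_v\cup W_w$ for all vertices $v,w$ with $W_v\cap W_w\ne1$.
\end{enumerate}
\end{teo}

As in \cite{Ja24a,JM21}, we prove residual nilpotence by showing that a certain free kernel has trivial first homology. In those papers this is done by proving that a module is torsion-free over a division ring. Our mechanism is different. We fold the splitting, so that the question becomes whether a certain coset graph of a subgroup of the parafree group $W/\gamma_\omega(W)$ is a tree. By Kielak's fibring theorem, the cycles of this graph form a finitely generated module over the kernel of a virtual character. We push a cycle far in the direction of the character, and use hyperbolicity to obtain a cycle that is fixed by a non-trivial element. This produces a subgroup $\Z^2$ of $W$. The structure of parafree groups that we need comes from the recent preprints \cite{TI26} and \cite{Li25}.

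Section \ref{prelim} collects the results that we quote. In Section \ref{tame} we study a class of modules over subgroups of a parafree group. In Section \ref{joins} we give a criterion for the join of two subgroups to be their amalgamated product. The results stated above are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{General notation}
We fix a prime $p$ and put $k=\mathbb F_p$. Modules are left modules, $I_G$ is the augmentation ideal of $kG$, and $H_i(G)$ means $H_i(G;k)$. For a set $Y$, we denote by $\omega(Y)$ the kernel of the augmentation map $k[Y]\to k$. If $A\le G$, there are exact sequences
\begin{gather}
0\to kG\otimes_{kA}I_A\to I_G\to\omega(G/A)\to0,\label{aug}\\
H_1(G;\omega(G/A))\to H_1(A)\to H_1(G)\to H_0(G;\omega(G/A))\to0.\label{pair}
\end{gather}
A $p$-dense subgroup $A$ of $G$ maps onto every finite $p$-quotient of $G$. Hence two homomorphisms from $G$ to a residually-$p$ group that agree on $A$ are equal.

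\subsection{Full subgroups}
Let $\FF$ be a free pro-$p$ group of finite rank $d(\FF)$. Its closed subgroups are free pro-$p$. A finitely generated closed subgroup $\mathbf A$ is a free factor of an open subgroup $\UU$, and then $\mathbf A\cap\NN$ is a free factor of $\NN$ for every open $\NN\le\UU$ \cite[Section 9.1]{RZ10}.

Suppose that a homomorphism $\phi\colon W\to\FF$ is given. For $H\le W$, let $\ov H$ be the closure of $\phi(H)$. We call $H$ \textit{full} if it is finitely generated and $d_p(H)=d(\ov H)$. As $\ov H$ is free, the equality says that $H_\hp\to\ov H$ is an isomorphism. We will use three immediate consequences without comment.
\begin{itemize}
\item A full subgroup is $p$-embedded in every subgroup of $W$ containing it.
\item If a full subgroup $H$ is $p$-dense in a finitely generated subgroup $G$, then $G$ is full and $\ov G=\ov H$.
\item If $H$ is full and $\UU\le\ov H$ is open, then $H\cap\phi^{-1}(\UU)$ is full, with closure $\UU$.
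\end{itemize}

\subsection{Graphs of groups}
Let $W=\pi_1(\G,\Gamma)$ with $\Gamma$ finite. Suppose that $\FF=W_\hp$ is free of finite rank, and let $\phi$ be the canonical map. By the universal properties, $\FF$ is the pro-$p$ fundamental group of the graph of pro-$p$ groups $\ov{\G(x)}$. These groups embed in $\FF$. So, if they are finitely generated, the Mayer--Vietoris sequence \cite[Section 9.4]{Ri17} gives
\begin{equation}\label{MV}
d(\FF)=\sum_{v\in V(\Gamma)}d\big(\ov{\G(v)}\big)-\sum_{e\in E(\Gamma)}d\big(\ov{\G(e)}\big)+1-\chi(\Gamma).
\end{equation}
The following argument goes back to \cite{Ba63}. The vertex groups need not be finitely generated.

\begin{lem}\label{closed}
Suppose that $\phi$ is injective on the vertex groups, and that $W_v\cap\phi^{-1}(\ov{W_e})=W_e$ whenever $v$ is an endpoint of an edge $e$ of the Bass--Serre tree. Then $\phi$ is injective.
\end{lem}

\begin{proof}
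Write $1\ne w\in W$ in reduced form. By assumption, there is a finite $p$-quotient $Q$ of $W$ such that this form remains reduced and non-trivial when each $\G(x)$ is replaced by its image in $Q$. So $w$ survives in the fundamental group $\Pi$ of the graph of images. The map $\Pi\to Q$ is injective on vertex groups, so its kernel is free. Hence $\Pi$ is residually-$p$, and $\phi(w)\ne1$.
\end{proof}

\subsection{Parafree groups and their division rings}
From here until the end of Section \ref{joins}, $P$ is a parafree group. Closures and fullness refer to the inclusion $P\le P_\hp$. Non-trivial elements of $P$ have infinite cyclic centralizers \cite[Proposition 2.2]{JM21}.

\begin{teo}[{\cite[Theorem 1.1]{TI26}}]\label{SPC}
The group $P$ has cohomological dimension at most $2$. If $P\ne1$, then a subgroup of finite index in $P$ maps onto $\Z$ with free kernel.
\end{teo}

By \cite{FH99}, it follows that finitely generated subgroups of $P$ are finitely presented.

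For $G\le P$, let $\D_G$ be the universal division ring of fractions of $kG$, which is Hughes-free \cite{Ja21}. For a $kG$-module $M$ put $\dim_GM=\dim_{\D_G}\D_G\otimes_{kG}M$. The module $M$ is \textit{$\D_G$-torsion-free} if it embeds in a $\D_G$-vector space. We need the following facts.
\begin{enumerate}
\item[(D1)] If $H\le G$, then $\D_H$ is the division closure of $kH$ in $\D_G$, and the multiplication map $\D_H\otimes_{kH}kG\to\D_G$ is injective \cite[Corollary 8.3]{Gr20}.
\item[(D2)] If $M$ is finitely generated, then $\dim_GM\le\dim_kH_0(G;M)$. This is a consequence of universality.
\item[(D3)] Let $G$ be finitely generated. Then $k[[\ov G]]$ embeds in a division ring in which the division closure of $kG$ is $\D_G$. If $\NN_i$ is a descending chain of open normal subgroups of $\ov G$ with trivial intersection and $G_i=G\cap\NN_i$, then
\[\dim_GI_G=1+\lim_{i\to\infty}\frac{d_p(G_i)-1}{|G:G_i|}\ge d(\ov G).\]
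See \cite[Section 3]{Ja24a}.
\item[(D4)] If $G$ is free, then $\Tor_1^{kG}(\D_G,\D_G)=0$; see \cite[Section 2, (P3)]{Ja24b}.
\end{enumerate}

By Theorem \ref{SPC}, every $G\le P$ has a free normal subgroup $N$ with $G/N$ finitely generated and virtually abelian. Let $R_G$ be the subring of $\D_G$ generated by $\D_N$ and $G$. By (D1), it is a crossed product of $\D_N$ and $G/N$, so
\[R_G\cong\D_N\otimes_{kN}kG\cong kG\otimes_{kN}\D_N.\]
Thus $R_G$ is a Noetherian domain and $\D_G$ is its Ore division ring of fractions. For every $kG$-module $M$ we obtain
\begin{equation}\label{tor}
\Tor_i^{kG}(\D_G,M)\cong\D_G\otimes_{R_G}\Tor_i^{kN}(\D_N,M),\quad\text{and so}\quad\Tor_2^{kG}(\D_G,M)=0.
\end{equation}

\subsection{Quasiconvexity and fibring}
Linton \cite{Li25} proved that a finitely generated free-by-cyclic group is hyperbolic and locally quasiconvex, provided that it contains no mapping torus of an injective endomorphism of a non-trivial finitely generated free group. This has the following consequence.

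\begin{pro}\label{hyp}
Every finitely generated $G\le P$ is hyperbolic, and all finitely generated subgroups of $G$ are quasiconvex.
\end{pro}

\begin{proof}
By Theorem \ref{SPC}, it is enough to exclude such a mapping torus $L\le P$. The group $L$ has a finite two-dimensional classifying space of Euler characteristic $0$. We have $H_0(L;\D_L)=0$, and $H_2(L;\D_L)=0$ by \eqref{tor}. Hence $H_1(L;\D_L)=0$, that is, $\dim_LI_L=1$. By (D3), $L$ is abelian. It is therefore cyclic, which is absurd.
\end{proof}

It follows that the intersection of two finitely generated subgroups of $P$ is finitely generated \cite{Sh91}. Also, if $F\le G\le P$ are finitely generated, then $F\cap gFg^{-1}=1$ for all $g\in G$ outside finitely many double cosets of $F$ \cite[Lemma 1.2]{GMRS98}.

\begin{teo}[Kielak, Jaikin-Zapirain, Fisher]\label{fibre}
Let $1\ne G\le P$ be finitely generated, and let $M$ be a $kG$-module of type $\mathrm{FP}_n$ with $\Tor_i^{kG}(\D_G,M)=0$ for $i\le n$. Then there are a subgroup $G_1$ of finite index in $G$ and an epimorphism $\theta\colon G_1\to\Z$ such that $M$ is of type $\mathrm{FP}_n$ over $k[\ker\theta]$.
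\end{teo}

Indeed, $P$ is RFRS (see \cite[Section 3]{TI26}), and hence so is $G$. Apply \cite[Theorem 5.2]{Ki20}, in its form over arbitrary fields \cite{Ja21,Fi24}, to a free resolution of $M$. It gives $G_1$ and $\theta$ such that the Novikov homology of $M$ with respect to $\pm\theta$ vanishes in degrees at most $n$. The conclusion is then given by the theorems of Sikorav and Bieri--Renz for modules; see \cite[Sections 5 and 6]{Fi24}. We only use the cases $n=0$ (finite generation) and $n=1$ (finite presentation).

\section{Tame modules}\label{tame}

Let $G\le P$. We call a $kG$-module $M$ \textit{tame} if it has projective dimension at most $1$ and $\Tor_1^{kG}(\D_G,M)=0$. Free modules are tame, and so are extensions of tame modules by tame modules. The finiteness argument in the next lemma is that of Jaikin-Zapirain and Linton \cite{JL25}; compare also \cite[Section 3]{Ja24b}.

\begin{lem}\label{basic}
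Let $G\le P$.
\begin{enumerate}
\item[(a)] Submodules of tame $kG$-modules are tame, and so are restrictions of tame $kG$-modules to subgroups of $G$.
\item[(b)] A finitely generated tame $kG$-module $M$ is finitely presented, and
\[\dim_kH_0(G;M)-\dim_kH_1(G;M)=\dim_GM.\]
\item[(c)] A finitely generated $\D_G$-torsion-free $kG$-module is tame.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The statement on submodules follows from the long exact sequences, because $kG$ has global dimension at most $2$ and $\Tor_2^{kG}(\D_G,-)=0$. Let $M$ be tame and $H\le G$. Since $M$ has projective dimension at most $1$, (D1) shows that
\[\Tor_1^{kH}(\D_H,M)\cong\Tor_1^{kG}(\D_H\otimes_{kH}kG,M)\]
embeds in $\Tor_1^{kG}(\D_G,M)=0$.

(b) Take an exact sequence $0\to L\to(kG)^m\to M\to0$. Then $L$ is a direct summand of a free module $E$, and $\dim_GL=m-\dim_GM$. The finite-dimensional subspace $\D_G\otimes L$ of $\D_G\otimes E$ involves only finitely many basis elements. So $L$ is a summand of a finitely generated free module. Applying (D2) to $L$ and to its complement, we get $\dim_kH_0(G;L)=\dim_GL$. The formula follows.

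(c) The module $R_G$ is induced from a free subgroup, so it has projective dimension at most $1$. By \eqref{tor} and (D4), it is tame. Right multiplication by a common denominator embeds a finitely generated submodule of $\D_G^s$ into $R_G^s$. Now use (a).
\end{proof}

If $G$ is finitely generated, then (b), applied to $I_G\le kG$, and (D3) give $d(\ov G)\le\dim_GI_G=d_p(G)-\dim_kH_2(G)$. Therefore
\begin{equation}\label{full}
\dim_GI_G=d_p(G)\quad\text{and}\quad H_2(G)=0\qquad\text{if $G\le P$ is full.}
\end{equation}

For finitely presented modules, the condition on the projective dimension is automatic.

\begin{pro}\label{auto}
Let $G\le P$ be finitely generated. A finitely presented $kG$-module $M$ with $\Tor_1^{kG}(\D_G,M)=0$ is tame.
\end{pro}

\begin{proof}
We may assume that $G\ne1$. Elements of $M$ that map to a basis of $\D_G\otimes M$ freely generate a free submodule. Dividing by it, we may also assume that $\D_G\otimes M=0$. By Theorem \ref{fibre}, $M$ is finitely presented over $kN$, where $N$ is the kernel of an epimorphism $\theta\colon G_1\to\Z$ and $|G:G_1|<\infty$. Thus there are a finitely generated subgroup $F\le N$ and a $kF$-submodule $M_0$ such that
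\[M=\bigoplus_{n\in N/F}nM_0\cong kN\otimes_{kF}M_0.\]
Since $\theta$ is constant on double cosets of $F$, we can choose $g\in G_1$ such that $F\cap hFh^{-1}=1$ for all $h\in gN$. Then $F$ permutes freely the summands of
\[M=gM=\bigoplus_{n\in N/F}gnM_0,\]
so $M$ is a free $kF$-module. Its summand $M_0$ is projective, and hence $M$ is projective over $kN$. As $G_1/N\cong\Z$, the projective dimension of $M$ over $kG_1$ is at most $1$.

Finally, $\Ext^2_{kG}(M,-)$ is right exact. So, for every $kG$-module $X$, the group $\Ext^2_{kG}(M,X)$ is a quotient of $\Ext^2_{kG}(M,kG\otimes_{kG_1}X)\cong\Ext^2_{kG_1}(M,X)=0$.
\end{proof}

\begin{cor}\label{pairs}
Let $A\le G\le P$ be finitely generated. Then $\omega(G/A)$ is tame in each of the following cases:
\begin{enumerate}
\item[(a)] the map $A_\hp\to G_\hp$ is an isomorphism;
\item[(b)] the groups $A$ and $G$ are full and $H_1(A)\to H_1(G)$ is injective.
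\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{aug} and \eqref{tor}, the module $\omega(G/A)$ is finitely presented and
\[\dim_{\D_G}\Tor_1^{kG}(\D_G,\omega(G/A))=\dim_AI_A-\dim_GI_G+\dim_G\omega(G/A).\]
By (D2) and \eqref{pair}, the last term is at most the dimension of the cokernel of $H_1(A)\to H_1(G)$. In case (a), this cokernel is zero, and $\dim_AI_A=\dim_GI_G$ by the limit formula in (D3). In case (b), its dimension is $\dim_GI_G-\dim_AI_A$ by \eqref{full}. So Proposition \ref{auto} applies in both cases.
\end{proof}

The next lemma converts tameness into a tree-like structure.

\begin{lem}\label{blocks}
Let $L\le P$, let $Y$ be an $L$-set such that $\omega(Y)$ is tame, and let $S\subseteq Y$ be finite and non-empty. Put $\Lambda=\{g\in L:gS\cap S\ne\emptyset\}$. If $F$ is the subgroup generated by a sufficiently large finite subset of $\Lambda$, then the natural map
\[kL\otimes_{kF}\omega(FS)\to\omega(Y)\]
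is injective.
\end{lem}

\begin{proof}
If $F$ is generated by any subset of $\Lambda$, then any two $F$-translates of $S$ are joined by a chain of overlapping $F$-translates. Hence $\omega(S)$ generates $\omega(FS)$ over $kF$. Put $L'=\langle\Lambda\rangle$. By Lemma \ref{basic}, the $kL'$-module $\omega(L'S)$ has a finite presentation whose generators are a $k$-basis of $\omega(S)$. Take $F$ so large that the coefficients of the relations lie in $kF$, and let $M_0$ be the $kF$-module with the same presentation. The isomorphism $kL'\otimes_{kF}M_0\to\omega(L'S)$ identifies $M_0$ with $\omega(FS)$. It remains to note that the sets $gL'S$, for $g\in L/L'$, are pairwise disjoint.
\end{proof}

We give two applications to subgroups of $P$. When $V$ is a free group, the first one is due to Ribes and Zalesskii \cite{RZ94}.

\begin{pro}\label{closure}
Let $V\le P$ be full and let $A\le V$ be finitely generated. Then $B=V\cap\ov A$ is full, in particular finitely generated, and $A$ is $p$-dense in $B$.
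\end{pro}

\begin{proof}
Intersecting $V$ with a suitable open subgroup of $\ov V$, we may assume that $\ov A$ is a free factor of $\ov V$. Put $s=d(\ov V)-d(\ov A)$ and $M=\omega(V/B)$. The kernel of $k[[\ov V/\ov A]]\to k$ is a free $k[[\ov V]]$-module of rank $s$. It contains $M$ and is generated by $M$. By (D3), $M$ is $\D_V$-torsion-free and $\dim_VM\ge s$. On the other hand, $\dim_kH_0(V;M)=s$ by \eqref{pair}.

Lemma \ref{basic} now shows that $M$ is finitely presented and that $H_1(V;M)=0$. By \eqref{aug}, the first fact implies that $kV\otimes_{kB}I_B$ is finitely generated, so $B$ is finitely generated. By \eqref{pair}, the second implies that $H_1(B)$ embeds in $H_1(V)$. Its image is that of $H_1(A)$, and has dimension $d(\ov A)$.
\end{proof}

\begin{pro}\label{meet}
Let $A\le G\le P$ be finitely generated, and suppose that $A_\hp\to G_\hp$ is an isomorphism. Let $L\le G$ and $E=L\cap A$. Assume that $E$ is $p$-dense in $L$, and that $L=\langle E,x_1,\dots,x_r\rangle$ for some $x_1,\dots,x_r$. Then $L=E*_DC$ for some finitely generated groups $D\le C$, and the maps $H_1(E)\to H_1(L)$ and $H_1(D)\to H_1(C)$ are isomorphisms.
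\end{pro}

\begin{proof}
The $kL$-module $M=\omega(L/E)$ is finitely generated. It embeds in $\omega(G/A)$, so it is tame. Since $H_0(L;M)=0$, Lemma \ref{basic}(b) gives $H_1(L;M)=0$.

Apply Lemma \ref{blocks} to $Y=L/E$ and $S=\{E,x_1E,\dots,x_rE\}$. We obtain a finitely generated subgroup $C$, containing all $x_i$, such that $kL\otimes_{kC}\omega(C/D)\to M$ is an isomorphism, where $D=C\cap E$. This says that the graph with vertex set $L/E\sqcup L/C$ and edge set $L/D$ is a tree. Hence $L=E*_DC$. The group $D=C\cap A$ is finitely generated. By Shapiro's lemma, $H_i(C;\omega(C/D))\cong H_i(L;M)=0$ for $i=0,1$. Both isomorphisms now follow from \eqref{pair}.
\end{proof}

\section{Joins of subgroups of a parafree group}\label{joins}

The following proposition is the main step in the proof of Theorem \ref{main}.

\begin{pro}\label{join}
Let $H$ and $C$ be finitely generated subgroups of $P$ and put $D=H\cap C$. Assume that
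\begin{enumerate}
\item[(a)] the groups $H$ and $D$ are full, and $H_1(D)\to H_1(H)$ is injective;
\item[(b)] the group $D$ is $p$-dense in $C$; and
\item[(c)] the group $\ti G=H*_DC$ does not contain $\Z^2$.
\end{enumerate}
Then the natural map $\ti G\to P$ is injective.
\end{pro}

\begin{proof}
Let $G=\langle H,C\rangle$ be the image of this map and let $K$ be its kernel. Suppose that $K\ne1$. The group $K$ acts freely on the Bass--Serre tree $T$ of $\ti G$. The quotient $X=K\backslash T$ is the bipartite $G$-graph with vertex set $G/H\sqcup G/C$ and edge set $Y=G/D$. It has no multiple edges, because $D=H\cap C$. Orient all edges towards $G/H$, and consider the module of cycles
\[0\ne Z=H_1(X;k)\cong H_1(K),\qquad Z\subseteq\omega(Y).\]

\begin{claim}\label{cl1}
There are a subgroup $G_1$ of finite index in $G$ and an epimorphism $\theta\colon G_1\to\Z$, with kernel $N$, such that $Z$ is finitely generated over $kN$.
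\end{claim}

\begin{proof}
Since $G$ is finitely presented, $Z$ is finitely generated over $kG$. By (b), $H$ is $p$-dense in $\ti G$ and in $G$. Hence $G$ is full, and the maps $H_1(H)\to H_1(\ti G)\to H_1(G)$ are isomorphisms. The exact sequence
\[H_2(G)\to H_0(G;Z)\to H_1(\ti G)\to H_1(G)\]
and \eqref{full} give $H_0(G;Z)=0$. By (D2), $\D_G\otimes Z=0$, and Theorem \ref{fibre} applies with $n=0$.
\end{proof}

Choose a finite set $S\subseteq Y$ such that $Z\cap\omega(S)$ generates $Z$ over $kN$. By (a) and Corollary \ref{pairs}(b), $\omega(Y)$ is tame over $kG$, and hence over $kN$. Lemma \ref{blocks} provides a finitely generated $F\le N$ such that the sum of the subspaces $\omega(nFS)$, for $n\in N/F$, is direct. By the choice of $S$,
\begin{equation}\label{decomp}
Z=\bigoplus_{n\in N/F}\big(Z\cap\omega(nFS)\big).
\end{equation}

\begin{claim}\label{cl2}
There is an integer $m$ such that, for every $g\in G_1$ with $\theta(g)\ge m$, some non-trivial element of $G$ fixes $gS\cap FS$ pointwise.
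\end{claim}

\begin{proof}
We work in a Cayley graph of the hyperbolic group $G$. The elements of $Y$ are the left cosets of $D$. By Proposition \ref{hyp}, they are uniformly quasiconvex subsets, and $F$ is quasiconvex. Let $x$ be a point of $F$ closest to $g$, and fix a geodesic $[g,x]$. In what follows, all bounds are independent of $g$ and $y$.

A coset $y\in gS\cap FS$ comes boundedly close both to $g$ and to some $f\in F$. So a geodesic $[g,f]$ lies in a bounded neighbourhood of $y$. Since $F$ is quasiconvex and $x$ is a closest point, $[g,f]$ passes boundedly close to $x$. Hence there is a constant $\rho$ such that $[g,x]$ lies in the $\rho$-neighbourhood of every $y\in gS\cap FS$.

Let $S'\subseteq Y$ be the finite set of cosets that meet the ball of radius $\rho$ about $1$. Every vertex $a$ of $[g,x]$ defines a map
\[gS\cap FS\to S',\qquad y\mapsto a^{-1}y.\]
There are at most $|S'|^{|S|}$ such maps. The length of $[g,x]$ tends to infinity with $\theta(g)=\theta(x^{-1}g)$. So, if $\theta(g)$ is large, two distinct vertices $a$ and $b$ define the same map. Then $ba^{-1}$ is the required element.
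\end{proof}

\begin{claim}\label{cl3}
Some non-trivial element of $G$ fixes pointwise an embedded circuit of $X$.
\end{claim}

\begin{proof}
Take $0\ne z\in Z\cap\omega(S)$ and $g\in G_1$ with $\theta(g)\ge m$. By \eqref{decomp},
\[gz=z_1+\dots+z_r,\qquad 0\ne z_j\in Z\cap\omega(n_jFS),\]
where the cosets $n_jF\in N/F$ are distinct. Form an auxiliary finite bipartite graph. Its vertices are the indices $1,\dots,r$ and those $y\in Y$ that lie in the supports of at least two of the $z_j$. We join $j$ to $y$ if $y\in\supp z_j$.

This graph is a forest. Indeed, an embedded circuit $y_1,j_1,y_2,j_2,\dots,y_l,j_l,y_{l+1}=y_1$ would give non-zero elements $y_i-y_{i+1}\in\omega(n_{j_i}FS)$ with sum zero, whereas the sum of these subspaces is direct. So there is a vertex of valency at most $1$, and it must be an index $j$. With at most one exception, the elements of $\supp z_j$ lie in no other $\supp z_i$. They therefore belong to $\supp gz\subseteq gS$, and so to $gS\cap n_jFS$.

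By Claim \ref{cl2}, applied to $n_j^{-1}g$, some $1\ne c\in G$ fixes all edges of $\supp z_j$, except possibly one. Since $z_j$ is a cycle, each endpoint of the exceptional edge lies on another edge of $\supp z_j$, and is thus fixed by $c$. As $X$ has no multiple edges, $c$ fixes the exceptional edge too. Finally, the support of a non-zero cycle contains an embedded circuit.
\end{proof}

Take $c$ and the circuit given by Claim \ref{cl3}. A component $\ell$ of the preimage of the circuit in $T$ is a line, which is translated by some $1\ne\kappa\in K$. Let $\ti c\in\ti G$ be a lift of $c$ that fixes one edge of $\ell$. Since $T\to X$ is a covering, $\ti c$ fixes $\ell$ pointwise. The commutator $[\ti c,\kappa]$ lies in $K$ and fixes $\ell$ pointwise, so it is trivial. As $\ti c$ has infinite order, $\langle\ti c,\kappa\rangle\cong\Z^2$. This contradicts (c).
\end{proof}

\section{Proofs of the main results}\label{proofs}

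\subsection{Dense extensions of elliptic subgroups}
In this subsection, $W$ is a finitely generated group such that $P=W/\gamma_\omega(W)$ is parafree. Then $P$ is the image of the canonical map $\phi\colon W\to W_\hp=P_\hp$. We call a splitting of $W$ as a finite graph of finitely generated groups \textit{faithful} if $\phi$ is injective on the vertex groups and the edge groups are $p$-embedded in the adjacent vertex groups. For such a splitting, the results of Section \ref{tame} apply inside every vertex stabilizer.

\begin{lem}\label{chain}
Let $v$ be a vertex of the Bass--Serre tree $T$ of a faithful splitting of $W$. Let $B\le W$ be finitely generated, and suppose that $A\le B\cap W_v$ is $p$-dense in $B$. Then there are finitely generated subgroups
\[B\cap W_v=B_0\le B_1\le\dots\le B_n=B,\qquad B_i=B_{i-1}*_{D_i}C_i,\]
where $C_i$ is finitely generated and elliptic and $H_1(D_i)\to H_1(C_i)$ is an isomorphism. In particular, $H_1(B_0)\to H_1(B)$ is an isomorphism and $A$ is $p$-dense in $B_0$.
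\end{lem}

\begin{proof}
Let $T_B$ be a $B$-invariant subtree that contains $v$ and has finite quotient $\Delta=B\backslash T_B$. The epimorphism $B\to\pi_1(\Delta)$ kills the $p$-dense subgroup $A$, so $\Delta$ is a tree. We use induction on its number of edges. If there are none, then $B=B_0$.

Otherwise, choose a leaf of $\Delta$ different from the image of $v$. Removing it gives a decomposition
\[B=B'*_EL,\qquad L=B\cap W_u,\quad E=B\cap W_e=L\cap W_e,\]
where $e$ is an edge of $T_B$ with endpoint $u$. Here $B'$ contains $B\cap W_v$, and acts with fewer orbits of edges on a subtree containing $v$. Since $B$ is finitely generated, $L$ is generated by $E$ and finitely many elements. A homomorphism $L\to k$ that vanishes on $E$ extends to a homomorphism $B\to k$ that vanishes on $B'\ge A$. So it is zero, and $E$ is $p$-dense in $L$.

The group $G=\langle W_e,L\rangle\le W_u$ is finitely generated, and $W_e$ is both $p$-dense and $p$-embedded in it. Thus $(W_e)_\hp\to G_\hp$ is an isomorphism. Proposition \ref{meet} gives $L=E*_DC$, and hence $B=B'*_DC$, with $C$ and $D$ finitely generated and $H_1(D)\cong H_1(C)$. As $B$ and $D$ are finitely generated, so is $B'$. Moreover, $H_1(B')\to H_1(B)$ is an isomorphism, so $A$ is $p$-dense in $B'$. The inductive hypothesis applies to $B'$.
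\end{proof}

This allows us to strengthen condition (5).

\begin{lem}\label{roots}
Suppose that a faithful splitting of $W$ satisfies condition \textup{(5)}. Let $B\le W$ be finitely generated, and let $\alpha\colon B\to W$ be a monomorphism that is the identity on an elliptic $p$-dense subgroup $A$ of $B$. Then $\alpha$ is the identity on $B$.
\end{lem}

\begin{proof}
Suppose first that $\alpha(B)$ is elliptic, and take the chain of Lemma \ref{chain}. By (5), $\alpha$ is the identity on $B_0$. If it is the identity on $B_{i-1}\ge D_i$, then by (5) it is the identity on $C_i$, and so on $B_i$. This settles the first case.

If $B$ is elliptic, apply the first case to $\alpha^{-1}\colon\alpha(B)\to W$. For the general case, repeat the induction along the chain, using the second case in place of (5).
\end{proof}

\subsection{The combination theorem}

\begin{proof}[Proof of Theorem \ref{main}]
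Assume first that $W$ is parafree. Then (3) holds, and (5) holds because $W$ is residually-$p$. The splitting is faithful. Let $v$ be a vertex of the Bass--Serre tree. By Proposition \ref{closure}, $B=W\cap\ov{W_v}$ is full and $W_v$ is $p$-dense in $B$. By Lemma \ref{chain},
\[d_p(W_v)=d_p(B)=d(\ov{W_v}).\]
So the vertex groups are full, which gives (1). The edge groups are $p$-embedded in them, so they are full too. This gives (4), and (2) follows from \eqref{MV}.

Now assume (1)--(5), and let $\phi\colon W\to W_\hp$ be the canonical map. We call a splitting of $W$ as a finite graph of groups \textit{good} if its vertex and edge groups are full, $\phi$ is injective on them, and (5) holds for it.

\begin{claim}\label{start}
The group $P=W/\gamma_\omega(W)$ is parafree, and the given splitting is good.
\end{claim}

\begin{proof}
By (1), $W_\hp$ has a pro-$p$ presentation with $\sum_vd_p(\G(v))+1-\chi(\Gamma)$ generators and $\sum_ed_p(\G(e))$ relators. By (2), the relators are linearly independent modulo the Frattini subgroup. So they are part of a basis, and $W_\hp$ is free. Let $F\to W$ be a map from a free group that induces an isomorphism of abelianizations. It induces an isomorphism $F_\hp\to W_\hp$ and epimorphisms $F/\gamma_n(F)\to W/\gamma_n(W)$. The latter are injective, because $F/\gamma_n(F)$ is residually-$p$. Hence $P$ is parafree.

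By (4), the edge groups are full. Comparing (2) with \eqref{MV}, we see that the vertex groups are full as well. They are residually-$p$, so $\phi$ is injective on them.
\end{proof}

In particular, good splittings are faithful, and Lemma \ref{roots} applies to them. After subdividing edges, we may assume that $\Gamma$ has no loops.

Take any good splitting $(\G,\Gamma)$ and an edge $e$ with ordered endpoints $u,w$. Choose a maximal subtree containing $e$, and put
\[D=\G(e),\qquad H=\G(w),\qquad C=\G(u)\cap\phi^{-1}(\ov D).\]
By Proposition \ref{closure}, $C$ is full and $D$ is $p$-dense in $C$. Replace $\G(e)$ by $C$, and $\G(w)$ by $L=\langle H,C\rangle=H*_DC$. The result is another splitting of $W$ over $\Gamma$, which we call the \textit{fold at $(e,u)$}; compare \cite{BF91}. Since $H$ is $p$-dense in $L$, the group $L$ is full. Note that $\ov C=\ov D$ and $\ov L=\ov H$.

\begin{claim}\label{embed}
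The map $\phi$ is injective on $L$.
\end{claim}

\begin{proof}
Choose an open normal subgroup $\NN$ of $\ov H$ such that $\ov D\cap\NN$ is a free factor of $\NN$. It suffices to show that $\phi$ is injective on $L^0$, where we write $M^0=M\cap\phi^{-1}(\NN)$ for $M\le L$.

The group $H$ maps onto $L/L^0$, and $C$ and $D$ have the same image there. Hence the quotient by $L^0$ of the Bass--Serre tree of $H*_DC$ is a finite star. So there are $h_1,\dots,h_r\in H$ and subgroups
\[H^0=L_0\le\dots\le L_r=L^0,\qquad L_j=L_{j-1}*_{D_j}C_j,\]
where $C_j=h_jC^0h_j^{-1}$ and $D_j=h_jD^0h_j^{-1}$. The groups $C_j$ and $D_j$ are full and have the same closure, which is a free factor of $\NN$. Thus $D_j$ is $p$-dense in $C_j$. It follows that each $L_j$ is full with closure $\NN$, and that $H_1(D_j)\to H_1(L_{j-1})$ is injective.

We know that $\phi$ is injective on $L_0$ and on every $C_j$. Suppose that it is injective on $L_{j-1}$, and put
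\[B=\{c\in C_j:\phi(c)\in\phi(L_{j-1})\}\ge D_j.\]
The group $B\cong\phi(C_j)\cap\phi(L_{j-1})$ is finitely generated. Proposition \ref{meet}, applied to the pair $\phi(L_{j-1})\le\phi(L_j)$ and the subgroup $\phi(C_j)$, shows that $H_1(B)\to H_1(C_j)$ is an isomorphism. Hence $D_j$ is $p$-dense in $B$. Let $\alpha\colon B\to L_{j-1}$ be the monomorphism defined by $\phi(\alpha(b))=\phi(b)$. It is the identity on the elliptic subgroup $D_j$, so it is the identity on $B$ by Lemma \ref{roots}. Therefore $B\le C_j\cap L_{j-1}=D_j$, that is,
\[\phi(L_{j-1})\cap\phi(C_j)=\phi(D_j).\]
By (3), $L_j$ does not contain $\Z^2$. Proposition \ref{join} now shows that $\phi$ is injective on $L_j$, which completes the induction.
\end{proof}

\begin{claim}
A fold of a good splitting is good.
\end{claim}

\begin{proof}
It remains to check (5). Let $x$ and $y$ be vertices of the new Bass--Serre tree. Let $B\le W_x$ be finitely generated, and let $\alpha\colon B\to W_y$ be a monomorphism that is the identity on a $p$-dense subgroup $A$. If $x=y$, then $\alpha$ is the identity, because $W_x$ is residually-$p$ by Claim \ref{embed}. If $x\ne y$, then $A\le W_x\cap W_y$ fixes an edge of the new tree. The new edge groups are elliptic in the old splitting. So Lemma \ref{roots}, applied to the old splitting, shows that $\alpha$ is the identity.
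\end{proof}

Now fold infinitely many times, visiting every pair $(e,u)$ infinitely often. We obtain good splittings $(\G_i,\Gamma)$ with $\G_i(x)\le\G_{i+1}(x)$ for all vertices and edges $x$. Put $\G_\infty(x)=\bigcup_i\G_i(x)$. Then
\[\pi_1(\G_\infty,\Gamma)=\varinjlim\pi_1(\G_i,\Gamma)=W,\]
and $\phi$ is injective on the vertex groups of $\G_\infty$. The closures of the edge groups never change. So an element of $\G_i(u)$ that maps into the closure of the group of an adjacent edge $e$ enters that edge group at the next fold at $(e,u)$. Thus $(\G_\infty,\Gamma)$ satisfies the hypotheses of Lemma \ref{closed}. We conclude that $\phi$ is injective, and so $W=P$ is parafree.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{twogen}]
Under either side of the equivalence, each vertex group $V$ is a subgroup of a parafree group. We check that every adjacent edge group $A\le V$ is $p$-embedded in $V$, for every $p$. If $A$ is two-generated, then it is trivial, infinite cyclic or non-abelian, and accordingly $d(\ov A)$ is $0$, $1$ or $2$. So $A$ is full. If $V$ is free and $A$ is compressed, take closures in $V_\hp$. By Proposition \ref{closure}, $A$ lies in a subgroup of $V$ of rank $d(\ov A)$, and again $A$ is full. The equivalence now follows from Theorem \ref{main}, which we apply to every prime for necessity and to one prime for sufficiency.

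Suppose that the edge groups are cyclic and that (1) and (3) hold. Let $B\le W_v$ and $\alpha\colon B\to W_w$ be as in (5), with $B\ne1$. If $v=w$, then $\alpha$ is the identity because $W_v$ is residually-$p$. Otherwise, the subgroup on which $\alpha$ is the identity fixes an edge. So the residually-$p$ group $B$ has a cyclic $p$-dense subgroup. Then $B$ is abelian, and $B=\langle b\rangle$ is infinite cyclic by (1) and (3). We have $\alpha(b)^q=b^q$ for some $q\ge1$. Both $b$ and $\alpha(b)$ lie in the infinite cyclic centralizer of $b^q$, and therefore they are equal.
\end{proof}

We will verify (3) with the following standard observation.

\begin{lem}\label{acyl}
Let $W$ act on a tree without inversions and with free vertex stabilizers. If the fixed set of every non-trivial element is bounded, then $W$ satisfies \textup{(3)}.
\end{lem}

\begin{proof}
The centralizer of a non-trivial elliptic element preserves a bounded subtree. So it lies in a vertex stabilizer, and is cyclic. The centralizer of a hyperbolic element acts faithfully by translations on its axis.
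\end{proof}

\begin{proof}[Proof of Corollary \ref{endo}]
An endomorphism of $F$ that induces an automorphism of $F_{\ab}$ also induces one of $F_\hp$, so it is injective. Thus $W$ is the fundamental group of a star of groups, with leaf groups $U_i$, and with central group and edge groups $A\cong F$. The maps $A_{\ab}\to W_{\ab}$ and $A_\hp\to(U_i)_\hp\to W_\hp$ are isomorphisms. So the assumption of Theorem \ref{main} and conditions (1), (2) and (4) hold. As in Claim \ref{start}, $P=\phi(W)$ is parafree and $\phi$ is injective on each $U_i$.

We show that $A$ is malnormal in $U_i$. Suppose that $1\ne a\in A$, $g\in U_i$ and $gag^{-1}\in A$. Then $a$ and $gag^{-1}$ are conjugate in $A_\hp$, and hence in $A$ \cite[Proposition I.4.8]{LS77}. So we may assume that $g$ lies in the centralizer $\langle x\rangle$ of $a$ in $U_i$. Write $\langle x\rangle\cap A=\langle x^q\rangle$ with $q\ge1$. If $q>1$, then $x^q$ is not a proper power in $A$. It is not primitive in $A$ either, since its class in $A_{\ab}=(U_i)_{\ab}$ is divisible by $q$. By the theorem of Baumslag and Steinberg \cite{BS64}, the free group $\langle A,x\rangle$ then has smaller rank than $A$. This is impossible, because it maps onto $(U_i)_{\ab}$. So $q=1$ and $g\in A$.

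It follows that the fixed set of a non-trivial element of $W$ lies in the star of a single vertex whose stabilizer is conjugate to $A$. By Lemma \ref{acyl}, (3) holds.

Suppose that the $\alpha_i$ are pairwise coprime, and let $i\ne j$. By Proposition \ref{meet}, the free group $E=\phi(U_i)\cap\phi(U_j)$ has the same rank as $F$. Both $\alpha_i$ and $\alpha_j$ factor through the map $F=A\to E\cong F$. This map is therefore onto, and $E=\phi(A)$. So $\phi$ is injective on $\bigcup_iU_i$. If $B\ne1$ and $\alpha$ are as in (5), then $B\cap\alpha(B)\ne1$. After conjugation, $B$ and $\alpha(B)$ thus lie in $\bigcup_iU_i$. Since $\phi\circ\alpha=\phi$ on $B$, the map $\alpha$ is the identity. By Theorem \ref{main}, $W$ is parafree.

Conversely, let $\alpha_i=\beta_i\circ\gamma$ and $\alpha_j=\beta_j\circ\gamma$, where $i\ne j$ and $\gamma$ is not an automorphism. All these maps induce automorphisms of $F_{\ab}$, so they are injective, and $\gamma(F)$ is a proper $p$-dense subgroup of $F$. The maps $\beta_i\colon F\to U_i\le W$ and $\beta_j\colon F\to U_j\le W$ agree on $\gamma(F)$. They are distinct, since $\beta_i(x)\notin A=U_i\cap U_j$ for $x\notin\gamma(F)$. Hence $W$ is not residually-$p$.
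\end{proof}

\subsection{Unrestricted edge groups}
The example uses the two graph-of-spaces decompositions of a square complex with vertical and horizontal edges, as in \cite{Wi96}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Omega$ be the Herschel graph. It is a simple connected bipartite graph in the sphere with $11$ vertices, all of valency at least $3$, and $18$ edges. Its nine faces are bounded by $4$-cycles $c_1,\dots,c_9$, which we orient using an orientation of the sphere. For $1\le i\le8$, choose an isomorphism $\sigma_i\colon c_i\to c_{i+1}$ that reverses orientation and preserves the bipartition. Attach $c_i\times[0,1]$ to $\Omega$ by the inclusion at one end and by $\sigma_i$ at the other. Let $X$ be the resulting square complex and put $W=\pi_1(X)$. This is a multiple HNN extension of $\pi_1(\Omega)$, with stable letters $t_1,\dots,t_8$. Killing $\pi_1(\Omega)$ gives an epimorphism $\phi$ onto the free group $F$ on the $t_i$, with non-trivial kernel.

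The classes $c_i$ generate $H_1(\Omega;\Z)$ and have sum zero. In $H_1(X;\Z)$ we also have $c_i+c_{i+1}=0$. Since $9$ is odd, all $c_i$ vanish there, and $W_{\ab}\cong\Z^8$. So each $W/\gamma_n(W)$ is generated by $8$ elements and maps onto $F/\gamma_n(F)$. These maps are therefore isomorphisms, and $\gamma_\omega(W)=\ker\phi\ne1$. This proves (b) and shows that $W$ is not residually nilpotent.

Now decompose $X$ in the other direction. The vertex spaces are the components of the graph formed by the vertices of $\Omega$ and the segments $\{x\}\times[0,1]$, where $x$ is a vertex of some $c_i$. The edge spaces are defined in the same way, using midpoints of edges instead of vertices. They are two-sided, because the $\sigma_i$ preserve the bipartition. All these graphs immerse, compatibly, in the rose with petals $t_i$. We obtain a splitting of $W$ as a finite graph of finitely generated free groups, and $\phi$ is injective on its vertex groups. Condition (1) is clear, and (2) holds because $1-\chi(X)=1-\chi(\Omega)=8$.

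A reduced word in the $t_i$ defines a partial map of $\Omega$, by composing the corresponding maps $\sigma_i^{\pm1}$. The fundamental group of a vertex or edge space, based at $x\in\Omega$, is mapped by $\phi$ onto the set of words whose partial map fixes $x$. Each $c_i$ is an induced subgraph of $\Omega$. So a word that fixes both ends of an edge of $\Omega$ fixes that edge. This means that
\begin{equation}\label{adjacent}
\phi(W_v)\cap\phi(W_w)=\phi(W_e)
\end{equation}
for every edge $e$ of the Bass--Serre tree, with endpoints $v$ and $w$.

Suppose that a non-trivial element of $W$ fixes two distinct adjacent edges of the tree. Then a non-trivial reduced loop in a vertex space has two distinct closed lifts to edge spaces. So a non-trivial reduced word fixes a path of length two in $\Omega$. As all valencies are at least $3$, a path of length two lies on at most one $c_i$. Since the word is reduced, the successive images of the path lie on cycles $c_i$ whose indices are strictly monotone. The path cannot return to itself, a contradiction.

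Hence $W_v\cap W_w\ne1$ only if $v$ and $w$ are equal or adjacent. Now (c) follows from \eqref{adjacent}, and (3) follows from Lemma \ref{acyl}. Finally, let $1\ne B\le W_v$ and $\alpha\colon B\to W_w$ be as in (5). Then $W_v\cap W_w\ne1$, and $\phi\circ\alpha=\phi$ on $B$ because $F$ is residually-$p$. By (c), $\alpha$ is the identity.
\end{proof}

\begin{thebibliography}{GMRS98}

\bibitem[Az98]{Az98} D. N. Azarov, \emph{On the residual nilpotence of free products of free groups with cyclic amalgamation}, Math. Notes 64 (1998).

\bibitem[Ba63]{Ba63} G. Baumslag, \emph{On the residual finiteness of generalised free products of nilpotent groups}, Trans. Amer. Math. Soc. 106 (1963).

\bibitem[Ba67]{Ba67} G. Baumslag, \emph{Groups with the same lower central sequence as a relatively free group. I. The groups}, Trans. Amer. Math. Soc. 129 (1967).

\bibitem[Ba68]{Ba68} G. Baumslag, \emph{On the residual nilpotence of certain one-relator groups}, Comm. Pure Appl. Math. 21 (1968).

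\bibitem[BS64]{BS64} G. Baumslag and A. Steinberg, \emph{Residual nilpotence and relations in free groups}, Bull. Amer. Math. Soc. 70 (1964).

\bibitem[BF91]{BF91} M. Bestvina and M. Feighn, \emph{Bounding the complexity of simplicial group actions on trees}, Invent. Math. 103 (1991).

\bibitem[FH99]{FH99} M. Feighn and M. Handel, \emph{Mapping tori of free group automorphisms are coherent}, Ann. of Math. 149 (1999).

\bibitem[Fi24]{Fi24} S. P. Fisher, \emph{Improved algebraic fibrings}, Compos. Math. 160 (2024); arXiv:2112.00397.

\bibitem[GMRS98]{GMRS98} R. Gitik, M. Mitra, E. Rips and M. Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem[Gr20]{Gr20} J. Gr\"ater, \emph{Free division rings of fractions of crossed products of groups with Conradian left-orders}, Forum Math. 32 (2020).

\bibitem[Ja21]{Ja21} A. Jaikin-Zapirain, \emph{The universality of Hughes-free division rings}, Selecta Math. 27 (2021), Article 74.

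\bibitem[Ja24a]{Ja24a} A. Jaikin-Zapirain, \emph{Free $\mathbb Q$-groups are residually torsion-free nilpotent}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024); arXiv:2212.00402.

\bibitem[Ja24b]{Ja24b} A. Jaikin-Zapirain, \emph{Free groups are $L^2$-subgroup rigid}, arXiv:2403.09515.

\bibitem[JL25]{JL25} A. Jaikin-Zapirain and M. Linton, \emph{On the coherence of one-relator groups and their group algebras}, Ann. of Math. 201 (2025).

\bibitem[JM21]{JM21} A. Jaikin-Zapirain and I. Morales, \emph{Parafree graphs of groups with cyclic edge groups}, arXiv:2110.11655.

\bibitem[Ki20]{Ki20} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. 33 (2020).

\bibitem[LMW26]{LMW26} G. Leoni, C. Mart\'inez-P\'erez and T. Weigel, \emph{Generalising a theorem of Lichtman}, arXiv:2606.27528.

\bibitem[Li25]{Li25} M. Linton, \emph{The geometry of subgroups of mapping tori of free groups}, arXiv:2510.03145.

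\bibitem[LS77]{LS77} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Ri17]{Ri17} L. Ribes, \emph{Profinite graphs and groups}, Springer, 2017.

\bibitem[RZ94]{RZ94} L. Ribes and P. Zalesskii, \emph{The pro-$p$ topology of a free group and algorithmic problems in semigroups}, Internat. J. Algebra Comput. 4 (1994).

\bibitem[RZ10]{RZ10} L. Ribes and P. Zalesskii, \emph{Profinite groups}, second edition, Springer, 2010.

\bibitem[Sh91]{Sh91} H. Short, \emph{Quasiconvexity and a theorem of Howson's}, in Group theory from a geometrical viewpoint, World Scientific, 1991.

\bibitem[TI26]{TI26} A. Tursunbaev and E. Ignatev, \emph{The Strong Parafree Conjecture and the Baumslag--Mikhailov problem}, arXiv:2612.22867.

\bibitem[Wi96]{Wi96} D. T. Wise, \emph{Non-positively curved squared complexes, aperiodic tilings, and non-residually finite groups}, Ph.D. thesis, Princeton University, 1996.

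\end{thebibliography}

\end{document}
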